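\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\def\p{\partial}
\def\m{\mathfrak{m}}
\def\e{\varepsilon}
\def\Sh{\Sigma_{H}}
\def\R{\mathbb{R}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Failure of the localized Penrose inequality]{Failure of the localized Penrose inequality with a positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compact $n$-manifolds with scalar curvature at least $n(n-1)$, bounded by an outermost horizon and a round sphere of radius $\sin r$ with constant mean curvature. We show that the Penrose inequality modeled on Schwarzschild--de Sitter space fails whenever $\cos r<2^{-1/(n-1)}$. In high dimensions it therefore fails, with a connected horizon, inside the range where Mondal and Yau proved positivity of mass. If the mean curvature is allowed to vary, the inequality fails for every radius and every $n\ge 3$.
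\end{abstract}

\maketitle

\section{Introduction}

In this paper, we construct counterexamples to the quasi-local Penrose inequality with a positive cosmological constant. We normalize the constant so that the model is the Schwarzschild--de Sitter metric
\begin{equation}\label{eq-sds}
g_m=\frac{ds^2}{1-s^2-2ms^{2-n}}+s^2\sigma ,
\end{equation}
whose scalar curvature is $n(n-1)$. Here $n\ge3$, and $\sigma$ is the metric of the unit $(n-1)$-sphere, which has area $\omega_{n-1}$.

For $0<r<\frac\pi2$, a \emph{fill-in of radius $r$} is a compact connected Riemannian manifold $(\Omega^n,g)$ with scalar curvature $R(g)\ge n(n-1)$ such that
\begin{enumerate}
\item[(i)] $\p\Omega=\Sigma\sqcup\Sh$, where $\Sigma$ is a round sphere of radius $\sin r$ with outward mean curvature $H>0$;
\item[(ii)] $\Sh$ is nonempty, minimal and strictly outer-minimizing; and
\item[(iii)] every closed connected embedded minimal hypersurface in $\Omega$ is a component of $\Sh$.
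\end{enumerate}
Let $\bar H$ be the average of $H$, and write $|\Sh|=\omega_{n-1}s_H^{n-1}$. Set
\[
\m(\Sigma)=\frac{\sin^{n-2}r}{2}\left(\cos^2r-\frac{\bar H^2\sin^2r}{(n-1)^2}\right),
\qquad
\m(\Sh)=\frac12 s_H^{n-2}(1-s_H^2).
\]
Both numbers equal $m$ on the region of \eqref{eq-sds} between the black hole horizon and $\{s=\sin r\}$. The inequality in question is
\begin{equation}\label{eq-pi}
\m(\Sigma)\ge\m(\Sh).
\end{equation}

\begin{theo}\label{thm-main}
Let $n\ge3$, $0<r<\frac\pi2$ and
\[
0<\kappa<\frac{2^{-1/(n-1)}}{\cos r}.
\]
For every sufficiently small $m>0$ there is a fill-in $(\Omega,g)$ of radius $r$, diffeomorphic to a domain in $\R^n$, such that
\begin{itemize}
\item $g=g_m$ near $\Sigma$, so $H$ is constant and $\m(\Sigma)=m$;
\item $\m(\Sh)>\kappa\,\m(\Sigma)$; and
\item $\Sh$ is connected if $n\ge4$ or $\kappa<\frac1{2\cos r}$, and has two components otherwise.
\end{itemize}
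In particular, \eqref{eq-pi} fails whenever $\cos r<2^{-1/(n-1)}$.
\end{theo}

By strictly outer-minimizing we mean that every other hypersurface in $\Omega$ homologous to $\Sh$ has larger area.

\begin{rema}
For $n=3$, the inequality fails when $r>\frac\pi4$, and it fails with a connected horizon when $r>\frac\pi3$. For $n\ge4$, it fails with a connected horizon once $r$ exceeds $\arccos 2^{-1/(n-1)}$, which is asymptotic to $\sqrt{2\log 2/n}$. Thus no positive radius works in all dimensions.
\end{rema}

Our motivation is a question of Mondal and Yau \cite{MY}. Their Theorem 1.2 gives $\m(\Sigma)>0$ for every spin fill-in with $\sin r\le(200n)^{-1/2}$. For all sufficiently large $n$, it gives the same conclusion for $r\le\arccos(1-\frac3{4n})$. In Section 1.7 of \cite{MY} they ask, in dimension three, whether positivity improves to a localized Penrose inequality in the range of that theorem. They assume that $H$ is constant, that the horizon is connected and outer-minimizing, and that there are no other closed minimal surfaces. In high dimensions the same question has a negative answer.

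\begin{coro}\label{cor-range}
Let $n$ be sufficiently large and let $r=\arccos(1-\frac3{4n})$. Then every spin fill-in of radius $r$ has $\m(\Sigma)>0$, but there are spin fill-ins of radius $r$, with $H$ constant and $\Sh$ connected, that violate \eqref{eq-pi}.
\end{coro}

The positivity theorem of \cite{MY} involves only the total mean curvature of $\Sigma$. The same is true of the localized Penrose inequality with zero cosmological constant, proved by Miao \cite{Miao} and extended by Lu and Miao \cite{LM}. One might therefore hope for \eqref{eq-pi} with variable $H$ when $r$ is small. This is false in every dimension.

\begin{theo}\label{thm-total}
Let $n\ge3$, $0<r<\frac\pi2$ and $0<\kappa<1/\cos r$. There are fill-ins of radius $r$, with $\Sh$ a round sphere and $H$ arbitrarily close to $(n-1)\cot r$, such that $\m(\Sh)>\kappa\,\m(\Sigma)>0$.
\end{theo}

We prove no case of \eqref{eq-pi} here. In particular, our examples do not decide the three-dimensional question of \cite{MY}, in which $H$ is constant and $r$ is far below $\frac\pi4$. Proposition \ref{prop-optimal} shows only that the thresholds in Theorem \ref{thm-main} are the best ones our construction can give.

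The proofs rest on the following existence theorem. Let $(S^n,g_0)$ be the unit sphere in $\R^{n+1}$, and let $B_r$ be the open geodesic ball of radius $r$ about a point $o\in S^n$.

\begin{theo}\label{thm-holes}
Let $p_1,\dots,p_k,q$ be distinct points of $B_r$, with $k\ge1$. Suppose $a_1,\dots,a_k,b>0$ and $v\perp o$ satisfy
\begin{equation}\label{eq-balance}
a_1p_1+\dots+a_kp_k+bq=o+v\quad\text{in }\R^{n+1}.
\end{equation}
Then for small $\e>0$ there is a fill-in $(\Omega_\e,g^\e)$ of radius $r$, obtained from $\bar B_r$ by removing a ball about each $p_i$, such that as $\e\to0$
\begin{itemize}
\item $\Sh$ consists of round spheres with radii $s_{i,\e}$, where $s_{i,\e}^{n-2}=2\e a_i+o(\e)$;
\item $H=(n-1)\cot r+O(\e)$ and $\m(\Sigma)=\e+O(\e^2)$.
\end{itemize}
If $v=0$, then near $\Sigma$ the metric $g^\e$ is \eqref{eq-sds} with $m=\e$.
\end{theo}

The $o$-component of \eqref{eq-balance} says that a black hole at distance $t$ from the center contributes only $\cos t$ times its own mass to $\m(\Sigma)$. This gives Theorem \ref{thm-total}. To make $H$ constant we take $v=0$, so the black hole needs a counterweight. The counterweight can be matter, represented by the term $bq$, or a second black hole. A second black hole also contributes area, which leads to the factor $2^{-1/(n-1)}$. For $n\ge4$ we then join the two horizons along a thin tube, without changing the metric near $\Sigma$.

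We turn to earlier work. For zero cosmological constant, the Riemannian Penrose inequality is due to Huisken and Ilmanen \cite{HI} and Bray \cite{Bray} in dimension three, and to Bray and Lee \cite{BL} for $n\le7$. For positive cosmological constant, Brendle, Marques and Neves \cite{BMN} disproved the rigidity of the hemisphere. Cruz, de Lima and Montenegro \cite{CLM} adapted their construction to the whole region between the two horizons of Schwarzschild--de Sitter space. Those examples concern a boundary at or near the cosmological horizon. Small caps, by contrast, are rigid by work of Zhang and Zhao, described in \cite{MY}, and by \cite{MY} itself.

Several of our tools are known. Conditions such as \eqref{eq-balance} are the usual obstructions in the gluing method of Corvino \cite{Corvino}. For de Sitter space they appear in the work of Traschen \cite{Traschen} and Hintz \cite{Hintz}; see also Chru\'sciel and Pollack \cite{CP}. Lemma \ref{lem-solve} is an elementary case of the solvability results in \cite{Corvino,Delay}. The use of a conformal factor with a pole along a submanifold of codimension at least three to create an outermost horizon follows Dahl and Larsson \cite{DL}.

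\section{Small black holes in a spherical cap}\label{sec-holes}

In this section, we prove Theorem \ref{thm-holes}. The linearization of scalar curvature at $g_0$ is
\[
Lh=\Div\Div T+\tr T,\qquad T=h-(\tr h)g_0 .
\]
The map $h\mapsto T$ is invertible. Throughout, $V$ denotes a linear function on $\R^{n+1}$. On $S^n$ it satisfies $\nabla^2V=-Vg_0$, so
\begin{equation}\label{eq-div}
V\,Lh=\Div\big(V\Div T-T(\nabla V,\cdot)\big).
\end{equation}

\begin{lemm}\label{lem-solve}
Let $U\subset B_r$ be open and connected. If $F\in C_c^\infty(U)$ and $\int_UVF=0$ for all $V$, then $Lh=F$ for some smooth symmetric tensor $h$ with compact support in $U$.
\end{lemm}

\begin{proof}
Take orthonormal coordinates on $\R^{n+1}$ with $x_0=\<x,o\>$. Use the coordinates $y_i=x_i/x_0$ on $B_r$, and write the volume form as $J\,dy$. Every function $\phi$ satisfies
\[
\nabla^2\phi+\phi g_0=x_0\,\p_i\p_j(\phi/x_0)\,dy^idy^j .
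\]
To see this, restrict the Hessian of the degree one homogeneous extension of $\phi$ to $S^n$ and to $\{x_0=1\}$. Taking adjoints, the equation $Lh=F$ becomes
\[
\p_i\p_j(x_0JT^{ij})=x_0JF .
\]
By assumption, the right side is orthogonal to $1,y_1,\dots,y_n$ in $L^2(dy)$.

On a connected open set, a test function with integral zero is the divergence of a compactly supported vector field. Hence $x_0JF=\p_iX^i$ with $X^i\in C_c^\infty(U)$. Since $\int X^i\,dy=-\int y_ix_0JF\,dy=0$, we also have $X^i=\p_jS^{ij}$ with $S^{ij}\in C_c^\infty(U)$. Take $x_0JT$ to be the symmetric part of $S$.
\end{proof}

Next we describe the local models. Use polar coordinates $x=\cos t\,p+\sin t\,\theta$ about a point $p\in S^n$, with $0<t<\frac\pi2$, and put $s=\sin t$. If $h=\phi\,dt^2$, then $T=-\phi(g_0-dt^2)$. Thus $T(\p_t,\cdot)=0$ and $(\Div T)(\p_t)=(n-1)\phi\cot t$. The outward flux of the field in \eqref{eq-div} through a sphere $S_t$ about $p$ is therefore
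\begin{equation}\label{eq-flux}
(n-1)\cot t\int_{S_t}V\phi .
\end{equation}

For a function $M(s)$, let $g[M]$ be the metric \eqref{eq-sds} with $m$ replaced by $M(s)$. The formula for the scalar curvature of a warped product gives
\begin{equation}\label{eq-radial}
R(g[M])=n(n-1)+2(n-1)s^{1-n}M'(s).
\end{equation}
Moreover,
\[
h[M]:=\frac{d}{d\e}\Big|_{\e=0}g[\e M]=\frac{2M}{\sin^{n-2}t\,\cos^2t}\,dt^2 .
\]
The average of $V$ over $S_t$ is $V(p)\cos t$. So the flux \eqref{eq-flux} of $h[M]$ equals $c_nM(s)V(p)$, where $c_n=2(n-1)\omega_{n-1}$.

For $p=o$ and $v\perp o$, we also use
\[
h_v=\frac{2n\<v,\theta\>}{\sin^{n-1}t\,\cos t}\,dt^2 .
\]
Its flux is $c_nV(v)$ for every $t$. By rotational invariance of $L$, the function $Lh_v$ is $\<v,\theta\>$ times a function of $t$. Applying \eqref{eq-div} on annuli with $V=\<v,\cdot\>$ shows that $Lh_v=0$.

A function is \emph{strictly $(n-1)$-convex} if the trace of its Hessian over every tangent hyperplane is positive (see \cite{HL}). The restriction of such a function to a minimal hypersurface has positive Laplacian.

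\begin{lemm}\label{lem-outer}
Let $\Omega$ be a closed ball with finitely many disjoint interior balls removed, and let $g$ be a metric on $\Omega$. Denote the outer boundary by $\Sigma$ and the inner boundary by $\Sh$. Suppose there is a smooth function $\Phi$ on $\Omega$ such that
\begin{equation}\label{eq-Phi}
\begin{cases}
\Phi=0\text{ and }\nabla\Phi=0&\text{on }\Sh,\\
\Phi\text{ is positive and strictly $(n-1)$-convex}&\text{on }\Omega\setminus\Sh,\\
\nabla\Phi\text{ points strictly outward}&\text{on }\Sigma .
\end{cases}
\end{equation}
Then $\Sh$ is strictly outer-minimizing and contains every closed minimal hypersurface of $\Omega$.
\end{lemm}

\begin{proof}
On a closed minimal hypersurface, $\Phi$ cannot have a positive maximum. This proves the second claim.

For the first, let $Z$ be an integral cycle of least mass in $\Omega$ homologous to $\Sh$. The forward flow of $-\nabla\Phi$ maps $\Omega$ into itself. The first variation formula therefore gives
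\[
\int\tr_{T_xZ}\nabla^2\Phi\;d\|Z\|\le0 .
\]
The integrand is nonnegative, and it is positive off $\Sh$. So $Z$ is supported in $\Sh$. The components of $\Sh$ are independent in $H_{n-1}(\Omega)$, and the constancy theorem gives $Z=\Sh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-holes}]
Fix $\eta\in(0,\frac1{12})$ so small that the closed balls of radius $3\eta$ about $p_1,\dots,p_k,q$ are disjoint and lie in $B_{r-3\eta}$.

\smallskip
\emph{Step 1. The matter density.}
If $v\ne0$, let $f_1=1$. If $v=0$, let $f_1$ be a smooth function, radial about $o$, that equals $1$ on $B_{r-2\eta}$, is positive on $B_{r-\eta}$, and vanishes elsewhere. For small $\tau>0$,
\[
c_nbq-\tau\int_{B_r}f_1\,x
\]
is a positive multiple of a point $q'\in B_\eta(q)$. Hence it equals $\int f_2\,x$ for some smooth $f_2\ge0$ that is radial about $q'$ and supported in $B_\eta(q')$. Fix such a $\tau$ and put $f=\tau f_1+f_2$. By \eqref{eq-balance},
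\begin{equation}\label{eq-moments}
\int_{B_r}Vf=c_n\Big(V(o)+V(v)-\sum_{i=1}^ka_iV(p_i)\Big)\quad\text{for all }V .
\end{equation}

\smallskip
\emph{Step 2. The metric.}
On $B_{3\eta}(p_i)$ we have $f=\tau$. In polar coordinates about $p_i$, put
\[
M_i(s)=a_i+\frac{\tau s^n}{2n(n-1)} .
\]
On $\bar B_r\setminus B_{r-3\eta}$ the function $f$ is radial about $o$. There we define $M_0$ by $2(n-1)M_0'=s^{n-1}f$ and $M_0(\sin r)=1$. By \eqref{eq-radial},
\begin{equation}\label{eq-exact}
R(g[\e M_i])=n(n-1)+\e f,\qquad Lh[M_i]=f,\qquad 0\le i\le k .
\end{equation}

For $i\ge1$, we have $g[\e M_i]=Q^{-1}ds^2+s^2\sigma$ with
\[
Q=1-c_\e s^2-2\e a_is^{2-n},\qquad c_\e=1+\frac{\e\tau}{n(n-1)} .
\]
For small $\e$, the smallest positive zero $s_{i,\e}$ of $Q$ is simple, $s_{i,\e}^{n-2}=2\e a_i+o(\e)$, and $Q>0$ on $(s_{i,\e},\sin3\eta]$. In terms of the distance $\xi$ from $\{s=s_{i,\e}\}$, the metric is
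\begin{equation}\label{eq-neck}
d\xi^2+s(\xi)^2\sigma ,
\end{equation}
where $s(\xi)$ extends to a smooth even function. Let $\Omega_\e$ be $\bar B_r$ with the small balls $\{s<s_{i,\e}\}$ about the $p_i$ removed, and use $\xi$ as the boundary coordinate. The inner boundary $\Sh$ is then a union of totally geodesic round spheres.

For $i\ge1$, choose a radial cutoff $\chi_i$ that is supported in $B_{3\eta}(p_i)$ and equals $1$ on $B_{2\eta}(p_i)$. Choose a radial cutoff $\chi_0$ that vanishes near $\bar B_{r-3\eta}$ and equals $1$ outside $B_{r-2\eta}$. Define
\[
\hat g^\e=g_0+\sum_{i=0}^k\chi_i\big(g[\e M_i]-g_0\big)+\e\chi_0h_v,
\qquad
\hat h=\sum_{i=0}^k\chi_ih[M_i]+\chi_0h_v .
\]
By \eqref{eq-exact}, the function $f-L\hat h$ has compact support in the connected open set
\[
U=B_{r-\eta}\setminus\bigcup_i\bar B_\eta(p_i).
\]
Integrate \eqref{eq-div} for $\hat h$ over $B_r\setminus\bigcup_iB_t(p_i)$ and let $t\to0$. The fluxes computed above add up to the right side of \eqref{eq-moments}. Hence $\int_UV(f-L\hat h)=0$ for all $V$. Lemma \ref{lem-solve} gives a tensor $h$, compactly supported in $U$, with $L(\hat h+h)=f$. Set
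\[
g^\e=\hat g^\e+\e h .
\]

On compact subsets of $\bar B_r\setminus\{p_1,\dots,p_k\}$, this metric depends smoothly on $\e$, and
\begin{equation}\label{eq-approx}
R(g^\e)=n(n-1)+\e f+O(\e^2).
\end{equation}
Suppose $v=0$. Outside a fixed compact subset of $U$, the metric $g^\e$ is one of the $g[\e M_i]$, so \eqref{eq-exact} applies. On that compact subset $f$ has a positive lower bound, and we use \eqref{eq-approx}. If $v\neq0$, then $f\ge\tau$ everywhere. We then use \eqref{eq-exact} in the balls $B_\eta(p_i)$ and \eqref{eq-approx} elsewhere. In both cases, for small $\e$,
\begin{equation}\label{eq-strict}
R(g^\e)\ge n(n-1)\ \text{ on }\Omega_\e,\qquad R(g^\e)>n(n-1)\ \text{ on }\Omega_\e\cap B_{r-\eta}.
\end{equation}

Near $\Sigma=\p B_r$ we have $g^\e=A^2dt^2+\sin^2t\,\sigma$ for a function $A=1+O(\e)$. So $\Sigma$ is round of radius $\sin r$, and $H=(n-1)A^{-1}\cot r$. The first order contribution of $h_v$ to $H$ has average zero, and $M_0(\sin r)=1$. Hence $\m(\Sigma)=\e+O(\e^2)$. If $v=0$, then $M_0=1$ near $\Sigma$, and $g^\e$ is \eqref{eq-sds} with $m=\e$ there.

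\smallskip
\emph{Step 3. The horizon is outermost.}
It remains to find a function satisfying \eqref{eq-Phi}. Let $t_i$ be the $g_0$-distance from $p_i$, so that $t_i<2r<\pi$ on $\bar B_r$. Let $\psi$ be a primitive of $\sin^{2-n}t$. Over the hyperplane with unit normal $\nu$, the trace of the $g_0$-Hessian of $\psi(t_i)$ is
\[
(n-1)\,\psi'(t_i)\cot t_i\,\<\nu,\nabla t_i\>^2 .
\]
This is nonnegative for $t_i\le\frac\pi2$ and bounded for $\frac\pi2\le t_i\le2r$. Also $\nabla^2(-x_0)\ge\cos r\,g_0$ on $\bar B_r$. Thus, for a large constant $C$,
\[
\Phi_1=\sum_{i=1}^k\psi(t_i)-Cx_0
\]
is strictly $(n-1)$-convex for $g_0$ away from the $p_i$, and its gradient points outward on $\Sigma$. Since $n\ge3$, it tends to $-\infty$ at each $p_i$. Choose $\lambda$ with $\{\Phi_1\le\lambda\}\subset\bigcup_iB_\eta(p_i)$. The set $\{\Phi_1\ge\lambda\}$ is compact and avoids the $p_i$. On it, both properties of $\Phi_1$ persist for $g^\e$ when $\e$ is small.

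On $B_{2\eta}(p_i)$ the metric is \eqref{eq-neck}. The trace of $\nabla^2s$ over any hyperplane is a convex combination of $(n-1)Q/s$ and
\[
\frac{Q'}2+\frac{(n-2)Q}s=\frac{n-2}s\big(1-\e a_is^{2-n}\big)-(n-1)c_\e s .
\]
The first quantity is positive off $\Sh$. The second is positive because $\e a_is^{2-n}\le\frac12$, $s\le\frac14$ and $c_\e\le2$.

Let $\zeta$ be a smooth convex function that vanishes on $(-\infty,\lambda]$ and has $\zeta'>0$ on $(\lambda,\infty)$. Put
\[
\Phi=\sum_{i=1}^k\chi_i\,(\sin t_i-s_{i,\e})+C'\zeta(\Phi_1).
\]
In the balls $B_{2\eta}(p_i)$, the first term is strictly $(n-1)$-convex off $\Sh$, and the Hessian of the second has nonnegative trace over every hyperplane. On the compact complement of these balls, the second term is strictly $(n-1)$-convex, and it dominates when $C'$ is large. So $\Phi$ satisfies \eqref{eq-Phi}, and Lemma \ref{lem-outer} completes the proof.
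\end{proof}

\section{Joining two horizons}\label{sec-join}

Fix a unit vector $e\perp o$ and $0<r'<r$, and put
\begin{equation}\label{eq-ppm}
p_\pm=\cos r'\,o\pm\sin r'\,e .
\end{equation}
For $0<a<\frac1{2\cos r'}$, condition \eqref{eq-balance} holds with
\begin{equation}\label{eq-two}
(p_1,p_2)=(p_+,p_-),\quad a_1=a_2=a,\quad q=o,\quad b=1-2a\cos r',\quad v=0 .
\end{equation}
Let $G\cong O(n-1)$ be the group of isometries of $S^n$ fixing $o$ and $e$. For the data \eqref{eq-two} we have $q'=o$ in Step 1, so $f$ and $\hat h$ are $G$-invariant. After averaging $h$ over $G$, the metric $g^\e$ is $G$-invariant too. We use this symmetry to obtain smooth horizons when $n\ge8$.

\begin{prop}\label{prop-join}
Let $n\ge4$, and let $(\Omega,g)$ be one of these $G$-invariant fill-ins, with horizon $\Sh$. There is a fill-in $(\Omega',g')$ of the same radius, with $\Omega'\subset\Omega$ and $g'=g$ near $\Sigma$, whose horizon $\Sh'$ is connected and satisfies
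\[
|\Sh|_g\le|\Sh'|_{g'}\le2|\Sh|_g .
\]
\end{prop}

We use two results from regularity theory in an $n$-manifold.
\begin{enumerate}
\item[(R1)] The boundary of a locally perimeter minimizing set is smooth outside a closed set of dimension at most $n-8$. It is smooth at every point where some tangent cone is a hyperplane (see \cite{Simon}).
\item[(R2)] The same two statements hold for the support of a varifold limit of smooth, embedded, two-sided, stable minimal hypersurfaces with bounded area. Here the hyperplane may have multiplicity (Schoen and Simon \cite{SS}).
\end{enumerate}
For a $G$-invariant metric, a $G$-invariant hypersurface of either kind is smooth. Indeed, its singular set is invariant, and the orbits off the axis of $G$ have dimension $n-2$. So singular points lie on the axis. At such a point, a tangent cone is an $O(n-1)$-invariant stationary integral cone in $\R^n$. Its link is a union of latitude spheres in $S^{n-1}$. If $y$ is the height along the axis, the field $y\nabla y$ on $S^{n-1}$ has divergence $-(n-2)y^2$ along each latitude sphere. Stationarity forces the link to lie in the equator, so the point is regular.

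\begin{proof}[Proof of Proposition \ref{prop-join}]
Extend $\Omega$ slightly past $\Sh$ using \eqref{eq-neck}, and past $\Sigma$ using \eqref{eq-sds}. Let $\gamma$ be the arc of the axis that joins the two horizons through $o$, continued into this extension. It is a geodesic orthogonal to $\Sh$.

In a tubular neighborhood of $\gamma$, let $\rho$ be the distance to $\gamma$, and let $z$ be the arclength parameter of the nearest point. Then
\begin{equation}\label{eq-fermi}
\<\nabla\rho,\nabla z\>=0,\qquad\nabla^2\rho=\rho^{-1}\Pi+O(1),
\end{equation}
where $\Pi$ is the projection onto the orthogonal complement of $\nabla\rho$ and $\nabla z$. The reflection $\xi\mapsto-\xi$ is an isometry near $\Sh$, so $\p_\xi\rho=0$ on $\Sh$. Below, constants may depend on $(\Omega,g)$ but not on the parameter $\delta$. A condition such as $\rho\ge\ell$ is understood to hold outside the tubular neighborhood.

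\smallskip
\emph{Step 1. A trapped tube.}
Let $F=\rho^{3-n}+\rho^{7/2-n}$. By \eqref{eq-fermi},
\[
\Delta F=-\tfrac12\big(n-\tfrac72\big)\rho^{3/2-n}+O(\rho^{2-n}).
\]
Choose $C_n$ with $u^{\frac{n+2}{n-2}}\le u+C_n(u-1)$ for $1\le u\le4$. Since $n\ge4$, we can fix $\rho_0$ so small that
\[
-\tfrac{4(n-1)}{n-2}\Delta F\ge n(n-1)C_nF\quad\text{for }0<\rho\le\rho_0 .
\]
By \eqref{eq-strict}, we may also assume that $R(g)>n(n-1)$ on $\{\rho\le\rho_0\}$. Let $\chi(\rho)\in[0,1]$ be a cutoff that equals $1$ for $\rho\le\rho_0/2$ and vanishes for $\rho\ge\rho_0$. For small $\delta>0$, define
\[
u=1+\delta\chi F,\qquad g'=u^{\frac4{n-2}}g,\qquad N=\Omega\cap\{\rho\ge\ell\},
\]
where $\ell$ is determined by $\delta F(\ell)=3$. Then $\ell\to0$ as $\delta\to0$, and $1\le u\le4$ on $N$. We have
\[
R(g')=u^{-\frac{n+2}{n-2}}\Big(R(g)u-\tfrac{4(n-1)}{n-2}\Delta u\Big)\ge n(n-1)\quad\text{on }N .
\]
For $\rho\le\rho_0/2$ this follows from the choice of $\rho_0$. For $\rho_0/2\le\rho\le\rho_0$ it follows from $R(g')=R(g)+O(\delta)$. Elsewhere $g'=g$.

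Put $\beta=\frac{2(n-1)}{n-2}$. The $g'$-mean curvature of a hypersurface has the sign of $H_g+\beta\,\p_\nu\log u$. So $\Sh\setminus\gamma$ is still minimal. On $\{\rho=\ell\}$, with $\nu=\nabla\rho$, we have as $\delta\to0$
\[
\ell\,(H_g+\beta\,\p_\nu\log u)\longrightarrow(n-2)-\tfrac34\beta(n-3)\le-\tfrac18(n-2).
\]
Thus this tube has negative $g'$-mean curvature for small $\delta$.

\smallskip
\emph{Step 2. There is $c>0$ such that, for small $\delta$, every closed minimal hypersurface in $(N,g')$ has area at least $c$.}
For $\ell\le\rho\le\rho_0/2$, let $w=u^\beta\rho^{n-2}$, and let $\Theta(\rho)$ satisfy
\[
\Theta'(\rho)=\frac1{w(\rho)}\int_\ell^\rho w .
\]
Since $1\le u\le4$ and $|w'/w|\le C/\rho$, we have $0\le\Theta'\le C\rho$ and $|\Theta''|\le C$. By \eqref{eq-fermi}, with respect to $g$,
\[
|\nabla^2\Theta|\le C,\qquad|\nabla^2\Theta(\nabla z,\nabla z)|\le C\rho,\qquad
\Delta\Theta+\beta\<\nabla\log u,\nabla\Theta\>=1+O(\rho).
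\]

Suppose a closed $g'$-minimal hypersurface $S$ lies in $N\cap\{\rho\le\rho_1\}$, where $\rho_1\le\rho_0/2$. Let $\Psi=z+\mu\Theta$ with $\mu>0$, and consider a maximum point of $\Psi|_S$. There the $g$-unit normal is
\[
\nu=\frac{\nabla\Psi}{|\nabla\Psi|}=\frac{\nabla z}{|\nabla z|}+O(\mu\rho).
\]
Using $H_g=-\beta\,\p_\nu\log u$ and $\<\nabla u,\nabla z\>=0$, we find
\begin{align*}
0\ge\Delta_S\Psi&=\Delta\Psi-\nabla^2\Psi(\nu,\nu)+\beta\<\nabla\log u,\nabla\Psi\>\\
&\ge\mu\big(1-C(1+\mu)\rho_1\big)-C .
\end{align*}
This is impossible if we fix $\mu$ large and then $\rho_1$ small.

So every closed minimal hypersurface in $(N,g')$ contains a point with $\rho>\rho_1$. On $\{\rho\ge\rho_1/2\}$ the metrics $g'$ converge smoothly to $g$ as $\delta\to0$. The monotonicity formula at that point gives the claim. We may assume $c\le|\Sh|_g$.

\smallskip
\emph{Step 3. Let $W$ be an open neighborhood of $\Sh\cup\gamma$ in $\Omega$. For small $\delta$, every closed minimal hypersurface in $(N,g')$ lies in $W$.}
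Choose a smooth function $\varphi\le0$ on $\Omega\setminus\gamma$ that, near $\gamma$, is a function of $\rho$ with $\varphi'=\rho^{-1}\exp(K\rho)$. Then $\varphi\to-\infty$ at $\gamma$. By \eqref{eq-fermi}, near $\gamma$ the trace of $\nabla^2\varphi$ over the hyperplane with unit normal $\nu$ is at least
\[
\varphi'\left(\frac{n-4+2\nu_\rho^2}{\rho}+K(1-\nu_\rho^2)-C\right),
\qquad \nu_\rho=\<\nu,\nabla\rho\>,
\]
with $C$ independent of $K$. If $K>C$, this is positive for small $\rho$. Hence these traces are bounded below on all of $\Omega\setminus\gamma$.

Let $\Phi$ be the function satisfying \eqref{eq-Phi} constructed in Section \ref{sec-holes}. Choose $c_W>0$ with $\Phi\ge2c_W$ on $\Omega\setminus W$. For small $\mu>0$, the set $\{\Phi+\mu\varphi\ge c_W\}$ contains $\Omega\setminus W$. It is a compact subset of $\{\Phi\ge c_W\}\setminus\gamma$, and $\Phi+\mu\varphi$ is strictly $(n-1)$-convex on it. Fix such a $\mu$. The convexity persists for $g'$ when $\delta$ is small. By the maximum principle, no closed $g'$-minimal hypersurface meets this set, which proves the claim.

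We take $W$ to be the union of a thin collar of $\Sh$ and a thin tube about $\gamma$. We can arrange that $\Omega\setminus W$ is connected and that the relative boundary $\p W$ has $g$-area less than $|\Sh|_g+c$. Now fix $\delta$ so small that Steps 1--3 apply, that $\Omega\setminus N\subset W$, and that
\begin{equation}\label{eq-W}
|\p W|_{g'}<|\Sh|_g+c .
\end{equation}

\smallskip
\emph{Step 4. The outermost minimal hypersurface.}
All perimeters $P$ now refer to $g'$. Let $O_1$ be the region added behind $\Sh$, and let $O_2=\{\rho<\ell\}$. Their union $O$ is connected.

Call an open set $D$ a \emph{barrier} if it lies inside $\Sigma$, at positive distance from $\Sigma$, and if near $N$ its boundary is smooth with outward mean curvature either identically zero or negative. By Step 1, $O_1$ and $O_2$ are barriers. For each barrier $D$ there is $r_D>0$ with the following property: in a ball of radius $r_D$ centered in $N$, a compactly supported change of $D$ to a subset does not decrease its perimeter. In the minimal case, this holds because a smooth minimal hypersurface minimizes area in small balls. In the other case, it follows from the divergence theorem for the unit normal of the parallel hypersurfaces. Since $P(E\cup D)+P(E\cap D)\le P(E)+P(D)$ locally, we obtain
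\begin{equation}\label{eq-barrier}
P(E\cup D)\le P(E)
\end{equation}
whenever $E\supset O$ and $D\setminus E$ is compactly contained in such a ball.

Let $\mathcal F$ be the family of $G$-invariant open sets $E\supset O$, lying strictly inside $\Sigma$, such that $\p E$ is smooth and minimal and no larger set inside $\Sigma$ has smaller perimeter. Members of $\mathcal F$ are barriers. We claim that any finite collection of barriers is contained in a member of $\mathcal F$.

Let $D^*$ be the union of $O$ and all $G$-translates of the given barriers. Minimize perimeter among sets inside $\Sigma$ that contain $D^*$. The minimizers are closed under finite unions and increasing limits. So there is a largest one, $E$, and it is $G$-invariant. It stays away from $\Sigma$ because the coordinate spheres near $\Sigma$ are strictly mean convex.

The open set $D^*$ is a countable union of barriers that share a common radius $r_D$. Suppose $E'$ differs from $E$ only in a sufficiently small ball about a point of $\p E$. Adjoin these barriers to $E'$ one at a time. By \eqref{eq-barrier} and lower semicontinuity,
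\[
P(E)\le P(E'\cup D^*)\le P(E').
\]
Thus $E$ is locally perimeter minimizing. By (R1) and symmetry, $\p E$ is smooth, so $E\in\mathcal F$. This proves the claim.

In particular, $\mathcal F$ is nonempty and directed by inclusion. Choose an increasing sequence $E_j\in\mathcal F$ for which the volume of $E_j\cap N$ tends to its supremum over $\mathcal F$, and let $E_\infty$ be the limit. Every set inside $\Sigma$ that contains $E_\infty$ has perimeter at least $\sup_jP(E_j)$. Together with lower semicontinuity, this shows that $P(E_j)\to P(E_\infty)$ and that no larger set has smaller perimeter than $E_\infty$. Hence $\p E_j\to\p E_\infty$ as varifolds, with multiplicity one. Each $\p E_j$ is stable, since it minimizes area on one side, and it lies in $W$ by Step 3. By (R2) and symmetry, $E_\infty\in\mathcal F$.

By the claim and the maximality of its volume, $E_\infty$ contains every barrier. Let $\Sh'=\p E_\infty$, and let $\Omega'\subset N$ be the closed region between $\Sh'$ and $\Sigma$. The largest minimizer containing $E_\infty$ belongs to $\mathcal F$, so it equals $E_\infty$. Therefore $\Sh'$ is strictly outer-minimizing.

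A closed connected embedded minimal hypersurface in $\Omega'$ is separating, since our manifold is a domain in $\R^n$. It avoids $\Sigma$ by Step 3. The side not containing $\Sigma$ is a barrier, and so it lies in $E_\infty$. The hypersurface is thus a component of $\Sh'$.

\smallskip
\emph{Step 5. The new horizon is connected.}
By Step 3, $E_\infty\subset O\cup W$. So \eqref{eq-W} gives
\[
|\Sh'|_{g'}<|\Sh|_g+c .
\]
Each component of $\Sh'$ is separating and is disjoint from the connected set $O$. A generic path from $O$ to $\Sigma$ crosses $\Sh'$ an odd number of times. So some component separates $O$ from $\Sigma$. That component is homologous to $\Sh$ in $\Omega$. Since $g'\ge g$ and $\Sh$ is outer-minimizing for $g$, its area is at least $|\Sh|_g$.

Any further component would have area at least $c$ by Step 2, which is impossible. Hence $\Sh'$ is connected, and so is $\Omega'$. The area bounds follow from $c\le|\Sh|_g$.
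\end{proof}

\section{Proofs of Theorems \ref{thm-main}, \ref{thm-total} and Corollary \ref{cor-range}}

For the fill-ins of Theorem \ref{thm-holes} we have $s_H^{n-1}=\sum_is_{i,\e}^{n-1}$. Therefore
\begin{equation}\label{eq-ratio}
\lim_{\e\to0}\frac{\m(\Sh)}{\m(\Sigma)}=\Big(\sum_{i=1}^ka_i^{\frac{n-1}{n-2}}\Big)^{\frac{n-2}{n-1}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose first that $\kappa<\frac1{2\cos r}$. Choose $r'\in(0,r)$ with $\kappa<\frac1{2\cos r'}$. With $p_\pm$ as in \eqref{eq-ppm}, apply Theorem \ref{thm-holes} to
\[
k=1,\quad p_1=p_+,\quad q=p_-,\quad a_1=b=\frac1{2\cos r'},\quad v=0,\quad\e=m .
\]
The horizon is a single sphere, and the limit \eqref{eq-ratio} is $a_1>\kappa$.

In general, the assumption on $\kappa$ lets us choose $r'\in(0,r)$ and $0<a<\frac1{2\cos r'}$ with $2^{\frac{n-2}{n-1}}a>\kappa$. Apply Theorem \ref{thm-holes} to the data \eqref{eq-two}, with $\e=m$. By \eqref{eq-ratio}, for small $m$ the resulting fill-in has $\m(\Sh)>\kappa m$. Its horizon has two components.

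If $n\ge4$, we then apply Proposition \ref{prop-join}. The function $s^{n-2}(1-s^2)$ is increasing for small $s$, and $|\Sh|\to0$ as $m\to0$. So $\m(\Sh')\ge\m(\Sh)>\kappa m$ for small $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-range}]
The positivity statement is \cite[Theorem 1.2]{MY}. For $n\ge14$,
\[
2^{-1/(n-1)}>1-\frac{\log2}{n-1}>1-\frac3{4n}=\cos r .
\]
So Theorem \ref{thm-main} applies with $\kappa=1$. The resulting fill-ins are spin, because they are diffeomorphic to domains in $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-total}]
Choose $r'\in(0,r)$ and $a_1$ with $\kappa<a_1<1/\cos r'$. Condition \eqref{eq-balance} holds with
\[
k=1,\quad p_1=p_+,\quad q=o,\quad b=1-a_1\cos r',\quad v=a_1\sin r'\,e .
\]
The conclusion follows from Theorem \ref{thm-holes} and \eqref{eq-ratio}.
\end{proof}

Finally, we check that no other configuration with $v=0$ lowers the thresholds.

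\begin{prop}\label{prop-optimal}
Let $1<\alpha\le\infty$. Suppose finitely many points $p_i\in\bar B_r$ and weights $a_i>0$ satisfy $\sum_ia_ip_i=o$. Then
\[
\|a\|_{\ell^\alpha}\le K:=\max\Big\{1,\frac{2^{1/\alpha-1}}{\cos r}\Big\}.
\]
\end{prop}

\begin{proof}
Let $a_1$ be the largest weight and let $y$ be the sum of the others. The $o$-component of the hypothesis gives $(a_1+y)\cos r\le1$. If $y\ge a_1$, then
\[
\|a\|_{\ell^\alpha}\le a_1^{1-1/\alpha}(a_1+y)^{1/\alpha}\le2^{1/\alpha-1}(a_1+y)\le K .
\]

Suppose $y<a_1$. The part of $a_1p_1$ orthogonal to $o$ has length at most $y\sin r$. Hence
\[
1\ge\phi(y):=\sqrt{a_1^2-y^2\sin^2r}+y\cos r .
\]
On $[0,a_1]$ the function $\phi$ is concave, and $y\mapsto\|(a_1,y)\|_{\ell^\alpha}$ is convex. The inequality $\|(a_1,y)\|_{\ell^\alpha}\le K\phi(y)$ holds at $y=0$ and at $y=a_1$, so it holds in between. Thus $\|a\|_{\ell^\alpha}\le\|(a_1,y)\|_{\ell^\alpha}\le K$.
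\end{proof}

Apply the proposition to \eqref{eq-balance} with $v=0$, counting $b$ among the weights. With $\alpha=\frac{n-1}{n-2}$, it shows that the limit \eqref{eq-ratio} is at most $1$ whenever $\cos r\ge2^{-1/(n-1)}$. With $\alpha=\infty$, it shows the same for a single black hole whenever $r\le\frac\pi3$. We do not know whether \eqref{eq-pi} holds, for all fill-ins with constant $H$, all the way up to the thresholds of Theorem \ref{thm-main}.

\end{document}
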